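# Inference for Markov Chain Monte Carlo with Initial Sequence Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulation by Markov chains underlies much of Bayesian statistics and computational physics, and every average it produces needs a standard error. A widely used choice comes from the initial sequence estimators of Geyer (1992), which add up empirical autocovariances until a sign constraint fails. These estimators are known to be asymptotically conservative, but whether they converge to the true variance has remained open. The obstacle is that the truncation point is chosen from the very terms being summed. In this work we overcome it with a scale-by-scale analysis of quadratic forms similar to that used in wavelet variance methods for regression with dependent errors. We prove that all three of Geyer's estimators are consistent for every geometrically ergodic reversible chain and every function with finite variance. They remain consistent for slowly mixing chains, under a logarithmic strengthening of a property that the central limit theorem already guarantees. Under geometric ergodicity and eight moments, we show that they share one Gaussian limit at rate $\sqrt{n/\log n}$, and that no estimator improves on this rate in the minimax sense.

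## 1. Introduction

Markov chain Monte Carlo (MCMC) replaces an intractable integral by an average along a dependent sequence. Computing the average is easy. Assessing its precision is harder, because its variance involves the autocovariances of the sequence at all lags, and only a small fraction of these can be estimated accurately. Standard errors, effective sample sizes and stopping decisions all depend on how this infinite sum is truncated.

For reversible chains, which include the Metropolis–Hastings algorithm, Geyer (1992) proposed a truncation that needs no tuning. Sums of adjacent autocovariances are positive, decreasing and convex, so their estimates can be accumulated until these properties fail. Variants of this rule supply the effective sample sizes reported by standard Bayesian software (Vehtari et al., 2021). Its theoretical support, however, has been one-sided.

### 1.1 Related work

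Geyer (1992) proved that the lower limit of each of his estimators is almost surely at least the true variance. Kosorok (2000) and Dai and Jones (2017) gave multivariate versions, again with conservative guarantees. Berg and Song (2023) record the consistency of the initial sequence estimators as unknown. They construct a different shape-constrained estimator, which has a tuning parameter, and prove its consistency for geometrically ergodic chains. To our knowledge, neither consistency nor a limit law has been established for Geyer's estimators.

Other methods are better understood. Batch means and smooth lag windows with deterministic bandwidths are consistent (Flegal and Jones, 2010; Atchadé, 2011), and the best rate for batch means is $n^{-1/3}$. The rate $\sqrt{\log n/n}$ is known for analytic spectral densities (Efromovich, 1998), and Politis (2003) attains it with a flat-top window and a thresholding rule. These results concern other selection rules. Their lower bounds also do not address the smaller class of spectra that reversible chains can produce.

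Our approach resembles that of Voirol et al. (2024), who build on Guerrier et al. (2013) to obtain the variance of a least-squares estimator under dependent errors. They replace the autocovariances by Haar wavelet variances (WV) of the zero-filled series, and compute the moments of these quadratic forms scale by scale through a pyramid recursion. They do not consider MCMC or data-driven truncation. We follow them in writing our dyadic decomposition on a zero-filled Haar pyramid.

Several other ingredients are also borrowed. Dyadic blocking of simulation output is due to Flyvbjerg and Petersen (1989), and forward and backward martingale decompositions to Lyons and Zheng (1988). The exponential supermartingale in Lemma 2 is that of Bercu and Touati (2008). The frequency comparison in Appendix 4.4 is a version of Wiener's argument for nonnegative Fourier coefficients.

### 1.2 Problem Formulation and Motivation

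Let $(X_i)_{i\in\mathbb Z}$ be a Markov chain with kernel $P$ and invariant law $\pi$. We observe $Y_i=g(X_i)$ for $i=1,\dots,n$ and estimate $\pi(g)$ by the sample mean $\bar Y$. The variance estimators below are unchanged by adding a constant to $g$, so we take $\pi(g)=0$. Write $\gamma_k=\mathbb E[Y_0Y_k]$, $S_L=Y_1+\dots+Y_L$, and $\|\cdot\|_p$ for $L^p$ norms.

If the chain is reversible, there is a finite measure $F$ on $[-1,1]$ with $\gamma_k=\int\lambda^k\,dF$ for $k\ge0$. The target is the asymptotic variance of $\sqrt n\,\bar Y$,
$$\sigma^2=\int\frac{1+\lambda}{1-\lambda}\,dF(\lambda).$$

**Assumption 1 (Reversible Chain):** *The chain is stationary, reversible, irreducible and aperiodic. Moreover $0<\gamma_0<\infty$ and $\sigma^2<\infty$.*

Under this assumption $F$ has no atom at $\pm1$, and $\sigma^2>0$. The sequence
$$\Gamma_k=\gamma_{2k}+\gamma_{2k+1}=\int\lambda^{2k}(1+\lambda)\,dF(\lambda)\tag{1}$$
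is nonnegative, nonincreasing and convex, and $\sigma^2=-\gamma_0+2\sum_{k\ge0}\Gamma_k$.

The open question is whether summing estimates of $\Gamma_k$ up to the first nonpositive one recovers $\sigma^2$. Such a rule could accumulate a long run of positive errors. Under Assumption 1 there is no mixing rate or fourth moment with which to exclude this.

### 1.3 Main Contributions

We establish the following *statistical properties* for the initial positive, monotone and convex sequence estimators:

1. They are consistent for every geometrically ergodic chain satisfying Assumption 1, with no further moment condition (Theorem 3).
2. They are consistent for slowly mixing chains under a logarithmic integrability condition (Theorem 2).
3. Under geometric ergodicity and eight moments, they have a common explicit Gaussian limit. Their rate $\sqrt{\log n/n}$ is minimax (Theorems 4 and 5).

Two intermediate results may be useful elsewhere:

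1. An exact identity writes any truncated sum of autocovariances in terms of the WV and one lagged product per scale (Proposition 1).
2. Truncated sums are consistent simultaneously over all truncation points that diverge and are $o(n)$ (Theorem 1). This covers arbitrary data-driven choices in that range.

## 2. Estimation Framework

Geyer's procedure is as follows.

**Step 1** Compute $\hat\gamma_k=n^{-1}\sum_{i=1}^{n-k}(Y_i-\bar Y)(Y_{i+k}-\bar Y)$, with $\hat\gamma_k=0$ for $k\ge n$. Put $\hat\Gamma_k=\hat\gamma_{2k}+\hat\gamma_{2k+1}$.

**Step 2** Let $M=\min\{k\ge0:\hat\Gamma_k\le0\}$. Put $\hat\Gamma^{\rm pos}_k=\hat\Gamma_k\mathbf 1\{k<M\}$ and $\hat\Gamma^{\rm mon}_k=\min_{l\le k}\hat\Gamma^{\rm pos}_l$. Let $\hat\Gamma^{\rm con}$ be the greatest convex minorant of $\hat\Gamma^{\rm mon}$.

**Step 3** For each of the three sequences, return $\hat\sigma^2_\bullet=-\hat\gamma_0+2\sum_{k\ge0}\hat\Gamma^\bullet_k$.

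We write $\hat\sigma^2$ for any of the three estimators. Define the truncated sum $R(\ell)=\hat\gamma_0+2\sum_{k=1}^\ell\hat\gamma_k$. When $M\ge1$,
$$\hat\sigma^2_{\rm con}\le\hat\sigma^2_{\rm mon}\le\hat\sigma^2_{\rm pos}=R(2M-1).$$

### 2.1 Scale Decomposition of the Truncated Sum

We fill the series with zeros beyond time $n$ and form its Haar pyramid:
$$V_{0,a}=Y_{a+1}\mathbf 1\{a<n\},\qquad V_{j+1,a}=V_{j,2a}+V_{j,2a+1},\qquad a\ge0.$$
At scale $j$, for $e\in\{0,1\}$ and $d\ge1$, define
$$B_j=\frac1n\sum_aV_{j,a}^2,\qquad \hat\nu_j=\frac1n\sum_a(V_{j,2a}-V_{j,2a+1})^2,\qquad \Psi_j^e(d)=\frac1n\sum_{a\equiv e\ (\mathrm{mod}\ 2)}V_{j,a}V_{j,a+d}.$$
Here $B_j$ is the uncentred batch means statistic and $\hat\nu_j$ is the Haar WV, scaled to be flat for white noise. Expanding the squares gives
$$B_{j+1}-B_j=B_j-\hat\nu_j=2\Psi_j^0(1).\tag{2}$$
Let $\tilde R(\ell)$ be $R(\ell)$ computed without subtracting $\bar Y$.

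**Proposition 1:** *Let $2^{J-1}\le\ell<2^J$ and $0\le j_0\le J$. Put $\ell_j=\lfloor\ell/2^j\rfloor$, $e_j=\ell_j\bmod2$ and $d_j=\ell_j+1-e_j$. Then*
$$\tilde R(\ell)=B_{j_0}+\sum_{j=j_0}^{J-1}(B_j-\hat\nu_j)+2\sum_{j=0}^{J-1}(2e_j-1)\,\Psi_j^{e_j}(d_j).$$

*Proof.* Let $Q_j=n^{-1}\sum_{|a-b|\le\ell_j}V_{j,a}V_{j,b}$, so that $Q_0=\tilde R(\ell)$ and $Q_J=B_J$. Expand $Q_{j+1}$ in the coefficients of scale $j$. For $d\ge0$, the product $V_{j,a}V_{j,a+d}$ appears exactly when $d+(a\bmod2)\le2\ell_{j+1}+1=d_j$.

Hence $Q_j-Q_{j+1}$ equals $2\Psi_j^1(d_j)$ if $\ell_j$ is odd, and $-2\Psi_j^0(d_j)$ if $\ell_j$ is even. Sum over $j$ and use (2). ∎

All truncation points are therefore controlled by about $\log_2n$ quantities,
$$T_j(G)=\max_{e\in\{0,1\}}\ \max_{d\ge G}|\Psi_j^e(d)|.$$
To bound them, put $N_j=\lfloor n/2^j\rfloor$ and
$$\beta_j=2^{-j}\Big\|\sum_{k=0}^{2^j-1}P^kg\Big\|_2^2,\qquad \tau(v)=\sup_{L\ge1}\mathbb E\big(L^{-1/2}|S_L|-v\big)_+^2 .$$

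**Lemma 1:** *Under Assumption 1:*

*(a) $\sum_j\beta_j<\infty$.*

*(b) If $N_j\ge1$, then $\mathbb E\,T_j(1)\le\beta_j+C\{N_j^{-1/5}+\tau(N_j^{1/4})\}$, where $C$ does not depend on $j$ or $n$.*

*(c) For each fixed $j$, $\lim_{G\to\infty}\limsup_n\mathbb E\,T_j(G)=0$.*

The proof is in Appendix 4.2. Reversibility is what makes the bound in (b) summable. Conditioning on the past alone would leave $\beta_j^{1/2}$, while conditioning from both sides leaves $\beta_j$.

### 2.2 Asymptotic Properties

We treat two regimes, according to how quickly the chain forgets its past.

#### 2.2.1 Slow-Mixing Regime

Assumption 1 already implies $\tau(v)\to0$ as $v\to\infty$ (Appendix 4.1). We require a logarithmic rate for this convergence.

**Assumption 2 (Integrability):** $\sum_{i\ge0}\tau(2^i)<\infty$.

**Remark 1:** Assumption 2 holds if $\sup_L\mathbb E[W_L^2\log^{1+\eta}(2+|W_L|)]<\infty$ for some $\eta>0$, where $W_L=S_L/\sqrt L$. In particular, it holds if $g\in L^q$ for some $q>2$ and the strong mixing coefficients satisfy $\alpha(k)=O(k^{-\vartheta})$ with $\vartheta>q/(q-2)$. Indeed, result (R3) of Appendix 4.1 then bounds $\|W_L\|_p$ for some $p>2$. This is the usual condition for the central limit theorem under polynomial ergodicity (Jones, 2004).

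**Theorem 1 (Uniform Consistency of Truncated Sums):** *Under Assumptions 1 and 2, for every $\epsilon>0$,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\ \mathbb P\Big(\max_{K\le\ell\le n/K}|R(\ell)-\sigma^2|>\epsilon\Big)=0.$$

**Theorem 2 (Consistency – Slow Mixing):** *Under Assumptions 1 and 2, $M/n\to0$ and $\hat\sigma^2\to\sigma^2$ in probability. Consequently $\sqrt n\,\bar Y/\hat\sigma\Rightarrow\mathcal N(0,1)$.*

The proofs are in Appendices 4.3 and 4.4. The usual MCMC confidence intervals thus have asymptotically exact coverage.

#### 2.2.2 Geometric Regime

**Assumption 3 (Geometric Ergodicity):** *There is $r\in(0,1)$ such that $\|P\phi\|_2\le r\|\phi\|_2$ for every centred $\phi\in L^2(\pi)$.*

For chains as in Assumption 1, this is equivalent to geometric ergodicity (Roberts and Rosenthal, 1997; Roberts and Tweedie, 2001).

**Theorem 3 (Consistency – Geometric):** *Under Assumptions 1 and 3, $\hat\sigma^2\to\sigma^2$ in probability.*

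The proof is in Appendix 4.5. For the limit law, let $\mathcal C(r,A)$ be the class of pairs (chain, $g$) satisfying Assumptions 1 and 3 with $\|g\|_8\le A$ and $\gamma_0\ge1/A$. Let $\rho$ be the largest value of $|\lambda|$ on the support of $F$.

**Theorem 4 (Rate and Asymptotic Normality):**

*(a) For every $r$ and $A$,*
$$\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{\mathcal C(r,A)}\mathbb P\Big(|\hat\sigma^2-\sigma^2|>x\sqrt{\log n/n}\Big)=0.$$

*(b) Fix an element of $\mathcal C(r,A)$ with $\rho>0$. Then the three estimators differ by $O_p(n^{-1/2})$, and*
$$\sqrt{\frac n{\log n}}\,(\hat\sigma^2-\sigma^2)\Rightarrow\mathcal N\Big(0,\frac{2\sigma^4}{\log(1/\rho)}\Big),\qquad \sqrt{\frac n{8M}}\Big(\frac{\hat\sigma^2}{\sigma^2}-1\Big)\Rightarrow\mathcal N(0,1).$$

The proof is in Appendix 4.6. The limit is centred, so the stopping rule introduces no first-order upward bias. The second statement gives a confidence interval for $\sigma^2$ from the same run.

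**Remark 2:** Convergence in probability carries over to every initial law that is absolutely continuous with respect to $\pi$. We do not prove almost sure convergence. We also do not decide whether Assumption 2 can be dropped for chains that are not geometrically ergodic.

### 2.3 Optimality of the Rate

Reversibility restricts the autocovariances to a moment sequence, so one might hope to remove the logarithm. This is not possible.

**Theorem 5 (Minimax Lower Bound):** *Let $0<r<1$ and $A\ge4$. There is $c>0$ such that, for all large $n$ and every estimator $\tilde\sigma^2$ based on $Y_1,\dots,Y_n$,*
$$\sup_{\mathcal C(r,A)}\mathbb P\Big(|\tilde\sigma^2-\sigma^2|\ge c\sqrt{\log n/n}\Big)\ge\frac14.$$

The proof, in Appendix 4.7, uses sums of latent first-order autoregressions. Together with Theorem 4(a), it shows that Geyer's estimators attain the minimax rate without knowing $r$.

## 3. Case Study

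We illustrate each regime with a sampler that can be analysed by hand. No simulation is involved.

First consider the independence sampler with uniform target on $(0,1)$ and proposal density $(1+t)y^t$, where $t>0$. It moves from $x$ to $y$ with density $(1+t)\min(x,y)^t$. The rejection probability tends to one as $x\to0$, so the chain is not geometrically ergodic.

Run two copies with the same proposals and acceptance variables. They meet when the lower copy first accepts, which from $x$ has probability at least $x^t$ at each step. Hence
$$\alpha(k)\le2\int_0^1(1-x^t)^k\,dx=O(k^{-1/t}).$$
By Remark 1, Theorem 2 applies to every bounded nonconstant $g$ when $t<1$.

This range is essentially complete. For $g(x)=x-\frac12$ and $\phi=\mathbf 1_{(0,\epsilon)}$, we have $\langle g,\phi\rangle^2\sim\epsilon^2/4$ and $\langle\phi,(I-P)\phi\rangle\le\epsilon^{1+t}$. By Cauchy–Schwarz, $\sigma^2=\infty$ when $t>1$.

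Next consider a Gaussian autoregression with coefficient $\rho\in(0,1)$, as produced by a two-block Gibbs sampler for a bivariate normal target. By Theorem 4, the asymptotic relative standard deviation of $\hat\sigma^2$ is $\{2\log n/(n\log(1/\rho))\}^{1/2}$. Batch means with the optimal batch size has leading relative root mean squared error $\sqrt3\,\{2\rho/(n(1-\rho^2))\}^{1/3}$. For $\rho=0.9$ and $n=10^6$, these leading terms are $1.6\%$ and $3.7\%$.

## 4. Appendices

### 4.1 Auxiliary Results

Constants $C$ never depend on $n$, the scale or the lag. We use three published results.

**(R1)** (Kipnis and Varadhan, 1986). Under Assumption 1, $\mathbb ES_n^2/n\to\sigma^2$, and the process $n^{-1/2}S_{\lfloor nt\rfloor}$ converges weakly to $\sigma$ times a standard Brownian motion.

**(R2)** (McLeish, 1974). If a martingale difference array satisfies $\sum_i\mathbb Ex_i^4\to0$ and $\sum_ix_i^2\to v$ in probability, then $\sum_ix_i\Rightarrow\mathcal N(0,v)$.

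**(R3)** (Yokoyama, 1980). If a centred stationary sequence has $q$ moments, $2<p<q$, and $\sum_kk^{p/2-1}\alpha(k)^{(q-p)/q}<\infty$, then $\|S_L\|_p\le C\sqrt L$.

By (R1), $s_0=\sup_L\mathbb ES_L^2/L$ is finite and $S_n^*=\max_{i\le n}|S_i|=O_p(\sqrt n)$. Convergence in law together with convergence of second moments makes $S_L^2/L$ uniformly integrable, so $\tau(v)\to0$. The chain is mixing, so the ergodic theorem applies along every arithmetic progression.

Let $\tilde\gamma_k$ be $\hat\gamma_k$ computed without centring. For $k<n$,
$$\hat\gamma_k-\tilde\gamma_k=-\frac{\bar Y}n(S_{n-k}+S_n-S_k)+\frac{n-k}n\bar Y^2,\qquad|\hat\gamma_k-\tilde\gamma_k|\le\frac{4(S_n^*)^2}{n^2}.\tag{3}$$

**Lemma 2:** *Let $\xi_a$ and $\zeta_a$, $0\le a<N$, be adapted to a filtration $(\mathcal G_a)$, and put $\zeta_a=0$ for $a<0$. Suppose each of these variables $Z$ satisfies $\mathbb EZ^2\le s$ and $\mathbb E(|Z|-v)_+^2\le\tau$. With $\Delta_a=\xi_a-\mathbb E[\xi_a\mid\mathcal G_{a-1}]$,*
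$$\frac1N\,\mathbb E\max_{d\ge1}\Big|\sum_a\Delta_a\zeta_{a-d}\Big|\le7v\sqrt{\frac{s\log(2N)}N}+\tau.$$

*Proof.* Clip at $\pm v$ to write $\xi=\xi'+\xi''$ and $\zeta=\zeta'+\zeta''$. Correspondingly $\Delta=\Delta'+\Delta''$, with $|\Delta'_a|\le2v$ and $\mathbb E\Delta_a''^2\le\tau$. By Cauchy–Schwarz,
$$\mathbb E\max_d\Big|\sum_a\Delta''_a\zeta''_{a-d}\Big|\le\mathbb E\Big(\sum_a\Delta_a''^2\Big)^{1/2}\Big(\sum_a\zeta_a''^2\Big)^{1/2}\le N\tau.$$
The remaining terms $x_{a,d}=\Delta_a\zeta'_{a-d}+\Delta'_a\zeta''_{a-d}$ are martingale differences in $a$. For every $d$,
$$\sum_a\big(x_{a,d}^2+\mathbb E[x_{a,d}^2\mid\mathcal G_{a-1}]\big)\le\Lambda:=2v^2\sum_a\big(\Delta_a^2+\mathbb E[\Delta_a^2\mid\mathcal G_{a-1}]\big)+16v^2\sum_a\zeta_a^2,$$
and $\mathbb E\Lambda\le20v^2sN$.

The inequality $e^{x-x^2/2}\le1+x+x^2/2$ holds for all real $x$. Successive conditioning therefore gives $\mathbb E\exp(\pm\theta\sum_ax_{a,d}-\theta^2\Lambda/2)\le1$ for $\theta>0$. Sum over both signs and $d<N$, and apply Jensen's inequality:
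$$\mathbb E\max_d\Big|\sum_ax_{a,d}\Big|\le\theta^{-1}\log(2N)+10\,\theta v^2sN.$$
Optimizing in $\theta$ concludes the proof. ∎

**Lemma 3:** *(a) Let $(c_k)$ be nonnegative, nonincreasing and convex, with $c_k\le\hat\Gamma_k$ whenever $c_k>0$. Then $c_k\le\hat\Gamma_k^{\rm con}$ for all $k$.*

*(b) Under Assumption 1, all three estimators are consistent if, for every $\epsilon>0$,*
$$\lim_{K\to\infty}\limsup_n\mathbb P\big(M>K,\ R(2M-1)>\sigma^2+\epsilon\big)=0.\tag{4}$$

*Proof.* (a) If $c_k>0$, then $\hat\Gamma_l\ge c_l\ge c_k>0$ for all $l\le k$. Hence $k<M$ and $c_k\le\hat\Gamma_k^{\rm mon}$. So $c$ is a convex minorant of $\hat\Gamma^{\rm mon}$.

(b) Each $\hat\gamma_k$ converges almost surely to $\gamma_k$. For fixed $K$ and $\delta>0$, the sequence $c_k=(\Gamma_k-\Gamma_K-\delta)_+$ therefore eventually satisfies (a). Letting $\delta\to0$ and then $K\to\infty$ recovers Geyer's bound $\liminf\hat\sigma^2_{\rm con}\ge\sigma^2$.

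On $\{M\le K\}$ we have $\hat\sigma^2_{\rm pos}\le-\hat\gamma_0+2\sum_{k<K}(\hat\Gamma_k)_+$, whose limit is at most $\sigma^2$. The event $\{M>K\}$ is covered by (4). ∎

Under Assumption 3 we also use the following standard facts, for centred $\phi$ and $2\le p<\infty$.

**(G1)** $\|P^k\phi\|_p\le2r^{2k/p}\|\phi\|_p$, by interpolation between $L^2$ and $L^\infty$.

**(G2)** The function $h=\sum_{k\ge0}P^k\phi$ satisfies $\|h\|_p\le C\|\phi\|_p$. Moreover $\phi(X_i)=D_i+Z_{i-1}-Z_i$, where $Z_i=Ph(X_i)$ and $D_i=h(X_i)-Z_{i-1}$ is a martingale difference. Burkholder's inequality then gives $\|\sum_{i\le L}\phi(X_i)\|_p\le C\sqrt L\|\phi\|_p$. For $\phi=g$ we have $\mathbb ED_i^2=\sigma^2$.

**(G3)** If $\xi$ depends on the chain up to time $0$ and $\zeta$ on the chain from time $k\ge0$ onwards, then $|\mathrm{cov}(\xi,\zeta)|\le r^k\|\xi\|_2\|\zeta\|_2$.

By (G2) and summation by parts, any sequence $(U_i)$ satisfies
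$$\sum_{i=1}^n\phi(X_i)U_i=\sum_{i=1}^nD_iU_i+\sum_{i=1}^nZ_i(U_{i+1}-U_i)+Z_0U_1-Z_nU_{n+1}.\tag{5}$$
Put $\bar\gamma_k=n^{-1}\sum_{i=1}^nY_{i-k}Y_i$. By (3) and (G2),
$$\mathbb E|\hat\gamma_k-\bar\gamma_k|\le C(k+1)\|g\|_2^2/n.\tag{6}$$

**Lemma 4:** *Suppose Assumption 3 holds.*

*(a) For centred $\phi,\psi\in L^4$ and $k\ge0$, the standard deviation of $\sum_{i=1}^n\psi(X_{i-k})\phi(X_i)$ is at most*
$$C\sqrt n\,\big(\|\phi\|_2\|\psi\|_2+r^{k/4}\|\phi\|_4\|\psi\|_4\big).$$
*Consequently, for $k\le\sqrt n$,*
$$\mathbb E|\hat\gamma_k-\gamma_k|\le Cn^{-1/2}\big(\|g\|_2^2+r^{k/4}\|g\|_4^2\big).\tag{7}$$

*(b) Let the chain and $g$ vary with $n$ within $\mathcal C(r,A)$. Fix $q$, and let $I_1,\dots,I_q$ be disjoint intervals of integers in $[1,2\log^2n]$, each with $w=w_n\to\infty$ elements. Then the variables*
$$\sigma^{-2}\sqrt{n/w}\,\sum_{k\in I_p}(\hat\gamma_k-\gamma_k),\qquad p=1,\dots,q,$$
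*converge jointly to independent standard normal variables.*

*Proof.* (a) Write $\phi(X_i)=P^k\phi(X_{i-k})+\sum_{j<k}\Delta_{i,j}$, where
$$\Delta_{i,j}=P^j\phi(X_{i-j})-P^{j+1}\phi(X_{i-j-1}).$$
For fixed $j$, the products $\psi(X_{i-k})\Delta_{i,j}$ are martingale differences in $i$. By (G1) and (G3), their second moment is at most
$$r^{2j}\|\phi\|_2^2\|\psi\|_2^2+16\,r^{k-1}\|\phi\|_4^2\|\psi\|_4^2.$$
Take square roots, sum over $j<k$, and use $kr^{k/2}\le Cr^{k/4}$.

The remaining term is a sum of values of $\psi P^k\phi$. This function has $L^2$ norm at most $2r^{k/2}\|\phi\|_4\|\psi\|_4$, so (G2) applies after centring. Finally, (7) follows from (6).

(b) By (6) we may replace $\hat\gamma_k$ by $\bar\gamma_k$. Fix a unit vector $(u_1,\dots,u_q)$ and put $U_i=\sum_pu_p\sum_{k\in I_p}Y_{i-k}$. Then $\|U_i\|_8\le C\sqrt w$. Also, $U_{i+1}-U_i$ is a combination of at most $2q$ variables $Y_{i-k}$ with $k\ge0$. Thus (5) and part (a) give
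$$\sum_i\big(Y_iU_i-\mathbb E[Y_iU_i]\big)=\sum_iD_iU_i+O_p(\sqrt n).$$

The martingale differences $x_i=D_iU_i/(\sigma^2\sqrt{nw})$ satisfy $\sum_i\mathbb Ex_i^4\le C/n$. Each depends on $O(\log^2n)$ consecutive states, so (G3) gives $\mathrm{var}(\sum_ix_i^2)\le C\log^2n/n$.

Deleting the lags below $\sqrt w$ changes $U_i$ by $O(w^{1/4})$ in $L^4$. After this deletion, (G3) shows that $D_i^2$ and $U_i^2/w$ are asymptotically uncorrelated. Since $\mathbb EU_i^2=\sigma^2w+O(1)$ and $\mathbb ED_i^2=\sigma^2$, we obtain $\sum_i\mathbb Ex_i^2\to1$. Now apply (R2) and the Cramér–Wold device. ∎

### 4.2 Proof of Lemma 1

(a) We have $|\sum_{k<2^j}\lambda^k|\le\min\{2^j,2/(1-\lambda)\}$. Splitting the sum over $j$ where these two bounds cross gives
$$\sum_j\beta_j\le C\int\frac{dF(\lambda)}{1-\lambda}=\frac C2(\sigma^2+\gamma_0)<\infty.$$

(b) Fix $j$ and write $N=N_j$. The possibly incomplete block $V_{j,N}$ enters each $\Psi_j^e(d)$ through at most one product. Its contribution is at most $n^{-1}|V_{j,N}|(\sum_{a<N}V_{j,a}^2)^{1/2}$, whose expectation is at most $s_0N^{-1/2}$.

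For the complete blocks, put $W_a=2^{-j/2}V_{j,a}$, $0\le a<N$. Define
$$\mathcal G_a=\sigma(X_i:i\le(a+1)2^j),\qquad\mathcal H_a=\sigma(X_i:i\ge a2^j),\qquad h_j=\sum_{k<2^j}P^kg.$$
The Markov property and reversibility give
$$W_a^{\rightarrow}:=\mathbb E[W_a\mid\mathcal G_{a-1}]=2^{-j/2}Ph_j(X_{a2^j}),\qquad W_a^{\leftarrow}:=\mathbb E[W_a\mid\mathcal H_{a+1}]=2^{-j/2}h_j(X_{(a+1)2^j}).$$
Both have second moment at most $\beta_j$. By Jensen's inequality, they also inherit the bounds $s_0$ and $\tau(v)$ from $W_a$. For $d\ge1$, decompose
$$W_aW_{a+d}=W_a\,(W_{a+d}-W_{a+d}^{\rightarrow})+(W_a-W_a^{\leftarrow})\,W_{a+d}^{\rightarrow}+W_a^{\leftarrow}W_{a+d}^{\rightarrow}.$$
Sum over $a$ of a given parity, divide by $N$, and use $2^j/n\le1/N$.

- For the first term, apply Lemma 2 with the filtration $(\mathcal G_a)$.
- For the second, apply Lemma 2 in reversed time with $(\mathcal H_a)$. This is allowed because $W_a$ and $W_a^{\rightarrow}$ are $\mathcal H_a$-measurable.
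- By Cauchy–Schwarz, the maximum of the third over $e$ and $d$ has expectation at most $\beta_j$.

In the first two cases the parity restriction only sets some variables to zero. Taking $v=N^{1/4}$ bounds each of them by $C\{N^{-1/5}+\tau(N^{1/4})\}$.

(c) For $d\ge G$, expand the later factor $W_b$, $b=a+d$, as
$$W_b=\sum_{l=0}^{G-1}\big(\mathbb E[W_b\mid\mathcal G_{b-l}]-\mathbb E[W_b\mid\mathcal G_{b-l-1}]\big)+\mathbb E[W_b\mid\mathcal G_{b-G}].$$
Lemma 2 applies to each of the first $G$ terms, with $\xi_c=\mathbb E[W_{c+l}\mid\mathcal G_c]$ and lag $d-l\ge1$. Their contributions vanish as $n\to\infty$, because $\tau(v)\to0$. So does that of the incomplete block.

By Cauchy–Schwarz, the last term contributes at most $s_0^{1/2}2^{-j/2}\|P^{(G-1)2^j+1}h_j\|_2$. This tends to zero as $G\to\infty$, since $F$ has no atom at $\pm1$. ∎

### 4.3 Proof of Theorem 1

Fix $j_0$ and $G$, and let $K\ge2^{j_0}G$ be an integer. Suppose $K\le\ell\le n/K$. In Proposition 1 we then have $d_j\ge G$ for $j<j_0$, and $N_j\ge K$ for $j<J$. Together with (2) and (3), this gives
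$$|R(\ell)-\sigma^2|\le|B_{j_0}-\sigma^2|+2\sum_{j<j_0}T_j(G)+4\sum_{j\ge j_0:\,N_j\ge K}T_j(1)+\frac{12(S_n^*)^2}{nK}.$$
The right side does not depend on $\ell$.

By the ergodic theorem, $B_{j_0}\to2^{-j_0}\mathbb ES_{2^{j_0}}^2$ in probability. This limit tends to $\sigma^2$ as $j_0\to\infty$. Since $N_{j-1}\ge2N_j$, Lemma 1(b) bounds the expectation of the second sum by
$$\sum_{j\ge j_0}\beta_j+C\sum_{i\ge0}\big\{(2^iK)^{-1/5}+\tau\big((2^iK)^{1/4}\big)\big\}.$$
By Assumption 2 and the monotonicity of $\tau$, the series in $i$ tends to zero as $K\to\infty$.

Choose $j_0$ large using Lemma 1(a), then $G$ large using Lemma 1(c), and then $K$ large. All four terms are then arbitrarily small with probability arbitrarily close to one, for all large $n$. ∎

### 4.4 Proof of Theorem 2

If $M/n\to0$ in probability, Theorem 1 gives (4). Consistency then follows from Lemma 3, and the last assertion from (R1). It remains to bound $M$.

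Fix $\epsilon\in(0,1)$ and let $L=\lfloor\epsilon n\rfloor$. Put $y_t=Y_t-\bar Y$ for $1\le t\le n$, and $y_t=0$ otherwise. Define
$$\hat f(\omega)=\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)\hat\gamma_{|k|}\cos(k\omega)=\frac1{nL}\sum_u\Big|\sum_{t=u+1}^{u+L}y_te^{\mathrm i\omega t}\Big|^2,\qquad\hat p(\omega)=\frac1n\Big|\sum_ty_te^{\mathrm i\omega t}\Big|^2.$$
Fewer than $n+L$ windows meet $\{1,\dots,n\}$, and each $t$ lies in $L$ of them. Cauchy–Schwarz, and the bound $3S_n^*$ on window sums of $y$, give
$$\hat p(\omega)\le\Big(1+\frac nL\Big)\hat f(\omega),\qquad\hat f(0)\le9\Big(1+\frac nL\Big)\frac{(S_n^*)^2}n.\tag{8}$$

Let $\omega=2\pi q/n$ with $q$ fixed, and put $a_k=(1-k/L)_+(1-\cos k\omega)\ge0$. Then
$$\hat f(0)-\hat f(\omega)=2\sum_{k\ge0}a_{2k}\hat\Gamma_k+2\sum_{k\ge0}(a_{2k+1}-a_{2k})\hat\gamma_{2k+1}.$$
On $\{M\ge L\}$ the first sum is nonnegative. In the second sum, $|a_{k+1}-a_k|\le C_{q,\epsilon}/n$. Moreover, for every $G$,
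$$\frac1n\sum_{k<n}|\hat\gamma_k|\le\frac{G\hat\gamma_0}n+2T_0(G)+\frac{4(S_n^*)^2}{n^2}.$$
So the second sum is $o_p(1)$ by Lemma 1(c). For each fixed $Q$, (8) now shows that on $\{M\ge L\}$,
$$\max_{1\le q\le Q}\hat p(2\pi q/n)\le\Xi_n+o_p(1),\qquad\Xi_n=9(1+n/L)^2(S_n^*)^2/n.$$
The sequence $\Xi_n$ is tight and does not depend on $Q$.

By (R1) and summation by parts, the $Q$ ordinates on the left converge jointly to independent exponential variables with mean $\sigma^2$. Hence, for every $x>0$,
$$\limsup_n\mathbb P(M\ge L)\le\limsup_n\mathbb P(\Xi_n>x-1)+(1-e^{-x/\sigma^2})^Q.$$
Let $Q\to\infty$ and then $x\to\infty$. ∎

### 4.5 Proof of Theorem 3

Let $g_n$ be $g\mathbf 1\{|g|\le\sqrt n\}$ minus its mean. Since $n\,\pi(|g|>\sqrt n)\to0$, the empirical autocovariances computed from $g$ and from $g_n$ coincide with probability tending to one. Below we compute them from $g_n$.

We have $\|g_n\|_4^2\le2\sqrt n\|g\|_2$, so (7) gives $\mathbb E|\hat\gamma_k|\le Cr^{k/4}+Cn^{-1/2}$ for $k\le\sqrt n$. On $\{K<M\le\log^2n\}$,
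$$R(2M-1)\le R(2K-1)+2\sum_{2K\le k\le2\log^2n}|\hat\gamma_k|.$$
The first term converges in probability to a limit that is at most $\sigma^2$. The second has expectation at most $Cr^{K/2}+o(1)$. Thus (4) follows once we show that $\mathbb P(M>\log^2n)\to0$.

Fix $q$. Take consecutive intervals $I_1,\dots,I_q\subset[\log^2n,2\log^2n]$ of even length $w\sim\log n$, each starting at an even lag. If $M>\log^2n$, then $\sum_{k\in I_p}\hat\gamma_k>0$ for every $p$.

Let $\phi$ and $\psi$ be centred and bounded by $3\sqrt n$. Apply (5) with $U_i=\sum_{k\in I_p}\psi(X_{i-k})$. All $L^4$ norms involved are at most polynomial in $n$, whereas $r^{k/4}$ is smaller than every power of $n$ at these lags. Hence (G3) gives
$$\mathbb E[D_i^2U_i^2]\le Cw\|\phi\|_2^2\|\psi\|_2^2+o(1/n),$$
and the same bound for the second moments of the two boundary terms. Lemma 4(a) and (G3) bound the middle sum of (5) by $C\sqrt n\|\phi\|_2\|\psi\|_2+o(1)$ in $L^2$. Therefore
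$$\Big\|\frac1{\sqrt{nw}}\sum_{i=1}^n\sum_{k\in I_p}\psi(X_{i-k})\phi(X_i)\Big\|_2\le C\|\phi\|_2\|\psi\|_2+o(1).\tag{9}$$

Approximate $g$ in $L^2$ by a fixed bounded centred function $g'$. By (9), bilinearity and (6), replacing $g_n$ by $g'$ changes $\sqrt{n/w}\sum_{k\in I_p}\hat\gamma_k$ by at most $C\|g-g'\|_2+o(1)$ in $L^1$. Lemma 4(b) applies to $g'$, whose true autocovariances at these lags are negligible. Its asymptotic variance tends to $\sigma^2$ as $g'\to g$.

It follows that the $q$ normalized sums for $g_n$ converge to independent $\mathcal N(0,\sigma^4)$ variables. Hence $\limsup_n\mathbb P(M>\log^2n)\le2^{-q}$ for every $q$. ∎

### 4.6 Proof of Theorem 4

We let the chain and $g$ vary arbitrarily with $n$ within $\mathcal C(r,A)$, so that all $O_p$ bounds are uniform over the class. Put $\kappa=(1-r^2)^2/8$. By (1),
$$\Gamma_{k+1}\le r^2\Gamma_k,\qquad\Gamma_k-\Gamma_{k+1}\ge8\kappa\Gamma_k,\qquad\Gamma_k-2\Gamma_{k+1}+\Gamma_{k+2}\ge8\kappa\Gamma_k.\tag{10}$$
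Let $m=\min\{k:\Gamma_k\le n^{-1/2}\}$. For large $n$ we have $1\le m\le C\log n$, and $\sum_{k\ge m}\Gamma_k\le Cn^{-1/2}$. By (7), $\mathbb E|\hat\Gamma_k-\Gamma_k|\le Cn^{-1/2}$ for $k\le\log^2n$.

*Step 1: $M\le m+O_p(1)$.* Suppose not. Then along a subsequence there are $\epsilon>0$ and $x_n\to\infty$, with $x_n\le\log n$, such that $\mathbb P(M\ge m+x_n)\ge\epsilon$. Choose $q$ with $2^{-q}<\epsilon$. Take $q$ consecutive intervals of $w=2\lfloor x_n/q\rfloor$ lags, starting at lag $2m$.

On $\{M\ge m+x_n\}$, the sum of $\hat\gamma_k$ over each interval is positive. The corresponding sums of $\gamma_k$ are $O(n^{-1/2})=o(\sqrt{w/n})$. By Lemma 4(b), the probability that all $q$ sums are positive tends to $2^{-q}$. This is a contradiction.

*Step 2: the early terms are not modified.* Fix $x\ge1$ and let $m'=\max\{k:\Gamma_k>xn^{-1/2}\}$. This exists for large $n$, and $1\le m-m'\le C\log x+2$. Consider the event
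$$E=\big\{|\hat\Gamma_k-\Gamma_k|\le\kappa\,\Gamma_{\min(k,m')}\ \text{ for all }k\le m'+1/\kappa\big\}.$$
For $k\le m'$ we have $\Gamma_k\ge r^{-2(m'-k)}xn^{-1/2}$. Markov's inequality therefore gives $\mathbb P(E^c)\le C/x$.

We claim that on $E$ all three sequences of Step 2 in Section 2 equal $\hat\Gamma_k$ for $k\le m'$. If $m'=0$, apply Lemma 3(a) to $(\hat\Gamma_0,0,0,\dots)$. Now let $m'\ge1$. By (10), $\hat\Gamma$ is positive, decreasing and convex on $\{0,\dots,m'\}$. Extend its last chord by setting
$$\hat L_i=(1+i)\hat\Gamma_{m'}-i\,\hat\Gamma_{m'-1},\qquad i\ge1,$$
and define $L_i$ in the same way from $\Gamma$.

By (10), $\Gamma_{m'+i}\ge L_i+8\kappa i\,\Gamma_{m'-1}$. For $i\le1/\kappa$, the errors in $\hat L_i$ and $\hat\Gamma_{m'+i}$ total at most $(2+2i)\kappa\Gamma_{m'-1}$. Hence $\hat L_i\le\hat\Gamma_{m'+i}$ for these $i$. For $i>1/\kappa$,
$$\hat L_i\le(1+\kappa)\Gamma_{m'}-6\kappa i\,\Gamma_{m'-1}<0.$$
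So Lemma 3(a) applies to the sequence that equals $\hat\Gamma_k$ for $k\le m'$ and $(\hat L_i)_+$ at $k=m'+i$. This proves the claim. In particular $M>m'$ on $E$, so $M=m+O_p(1)$.

*Step 3: conclusion.* On $E$, each estimator satisfies
$$|\hat\sigma^2-R(2m-1)|\le4\sum_{m'<k<\max(M,m)}|\hat\Gamma_k|.$$
By Step 1 this sum has $O_p(1)$ terms. For $m'<k\le\log^2n$ we have $\mathbb E|\hat\Gamma_k|\le(x+C)n^{-1/2}$. Since $x$ is arbitrary, $\hat\sigma^2=R(2m-1)+O_p(n^{-1/2})$. Using (7) at lag zero and the bound on $\sum_{k\ge m}\Gamma_k$, we obtain
$$\hat\sigma^2-\sigma^2=2\sum_{k=1}^{2m-1}(\hat\gamma_k-\gamma_k)+O_p(n^{-1/2}).\tag{11}$$
The sum is $O_p(\sqrt{m/n})$. This follows from (7) along subsequences where $m$ is bounded, and from Lemma 4(b) along subsequences where $m\to\infty$. Part (a) follows.

For a fixed chain with $\rho>0$, (1) gives $\Gamma_k^{1/k}\to\rho^2$. Hence $m\sim\log n/(4\log(1/\rho))$. By (11) and Lemma 4(b), $\sqrt{n/(8m)}\,(\hat\sigma^2/\sigma^2-1)\Rightarrow\mathcal N(0,1)$. Since $M/m\to1$ in probability, part (b) follows. ∎

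### 4.7 Proof of Theorem 5

Let $m=\lfloor\log n/(4\log(2e/r))\rfloor$ and $a_j=rj/m$ for $j=1,\dots,m$. Define
$$b(z)=\prod_{j=1}^m\frac{z-a_j}{1-a_jz},\qquad H(z)=\frac{1-b(z)}{1-z}=\sum_{k\ge0}H_kz^k.$$
Since $b(1)=1$, the rational function $H$ has poles only at the points $1/a_j$. These poles are simple, and $H$ vanishes at infinity. Therefore
$$H(z)=\sum_{j=1}^m\frac{c_j}{1-a_jz},\qquad c_j=(1+a_j)\prod_{l\ne j}\frac{1-a_ja_l}{a_j-a_l},$$
and
$$|c_j|\le\frac{2(m/r)^{m-1}}{(j-1)!\,(m-j)!}\le2(2e/r)^m\le2n^{1/4}.$$
Also $H(1)=b'(1)=\sum_j(1+a_j)/(1-a_j)\ge m$, and $|H(0)|\le2$.

On the unit circle, $|b|=1$ and $|b'|\le Cm$. Hence $|H(e^{\mathrm i\theta})|\le C\min(m,1/|\theta|)$ for $|\theta|\le\pi$. Parseval's identity gives $\sum_kH_k^2\le Cm$.

Put $\eta=c_0/\sqrt{nm}$, with $c_0>0$ to be chosen, and consider
$$F_0=\delta_0+\frac1m\sum_j\delta_{a_j},\qquad F_1=F_0+\eta\sum_jc_j\delta_{a_j}.$$
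For large $n$ we have $\eta|c_j|\le1/m$. Both are then positive measures, with total mass in $[1,3]$.

Let $X$ consist of independent standard Gaussian autoregressions with coefficients $0,a_1,\dots,a_m$. This chain is reversible, irreducible and aperiodic. Its Hermite expansion shows that it satisfies Assumption 3 with constant $r$. For $i=0,1$, let $g$ be the linear combination of the coordinates whose squared weights are the masses of $F_i$. Then $g$ has spectral measure $F_i$, and $\|g\|_8\le105^{1/8}\sqrt3<4$. So both models belong to $\mathcal C(r,A)$.

Their autocovariances differ by $\eta H_k$ at lag $k$. Their asymptotic variances therefore differ by
$$\eta\{2H(1)-H(0)\}\ge\eta(2m-2)\ge c_0\sqrt{m/n}.$$

The covariance matrices $\Sigma_0$ and $\Sigma_1$ of $(Y_1,\dots,Y_n)$ both dominate the identity, because of the atom at zero. Put $\Delta=\Sigma_1-\Sigma_0$. Applying $x-1-\log x\le(x-1)^2/x$ to the eigenvalues of $\Sigma_0^{-1}\Sigma_1$ bounds the Kullback–Leibler divergence by
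$$\tfrac12\,\mathrm{tr}(\Sigma_0^{-1}\Delta\Sigma_1^{-1}\Delta)\le\tfrac12\|\Delta\|_F^2\le n\eta^2\sum_kH_k^2\le Cc_0^2.$$
For small $c_0$, Pinsker's inequality makes the total variation distance at most $1/2$. By Le Cam's two-point argument, every estimator then errs by at least $\tfrac12c_0\sqrt{m/n}$ with probability at least $1/4$ under one of the two models. Since $m$ is of order $\log n$, the theorem follows. ∎
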